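\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rec}{\mathcal{R}_{\phi}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dB}{\mathrm{d}_{\mathrm{B}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hpsi}{(\mathrm{H}_{\psi})}
\newcommand{\HV}{(\mathrm{H}_{V}^{\phi})}
\newcommand{\HN}{(\mathrm{H}_{N}^{*})}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

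\begin{document}

\title[Optimal Hartman--Knobloch conditions]{Optimal Hartman--Knobloch conditions\\ for general $\phi$-Laplacian operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34B15, 34C25, 47H11}
\keywords{Periodic solutions, $\phi$-Laplacian operators, Hartman's condition, bound sets, recession cones.}

\begin{abstract}
We determine the boundary conditions of cone type which force the system $(\phi(x'))'=f(t,x)$ to have a periodic solution in a given compact set. Here $\phi$ is a homeomorphism of $\R^n$ fixing the origin, with no radial structure or monotonicity. The set must be convex and, on its boundary, $f$ must lie in the recession cone of the image under $\phi$ of the outer half-space. These conditions are also sufficient if $\phi$ is coercive and, for solid cones, for every $\phi$. In particular, the Hartman--Knobloch theorem holds on a ball if and only if $\phi(\xi)$ is always a positive multiple of $\xi$. For fields depending on $x'$, we prove a bounding function theorem for arbitrary $\phi$, with a Nagumo condition on the given equation alone.
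\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

This paper concerns the periodic boundary value problem
\begin{equation}\label{P}
(\phi(x'))'=f(t,x,x'),\qquad x(0)=x(T),\quad x'(0)=x'(T),
\end{equation}
where $T>0$, $f$ is continuous, and $\phi$ is a homeomorphism of $\R^n$ onto itself with $\phi(0)=0$. We ask which conditions on $f$ at the boundary of a compact set $D$ guarantee a solution with values in $D$. The prototype is the theorem of Hartman \cite{Ha} and Knobloch \cite{Kn}, who treated $\phi=\mathrm{Id}$ with Dirichlet and periodic conditions, respectively. For a ball $D$ and a field $f=f(t,x)$, their assumption is
\begin{equation}\label{Hartman}
\langle f(t,u),\nu\rangle\geq0\quad\text{for all $t\in[0,T]$, $u\in\partial D$ and all outer normals $\nu$ at $u$.}
\end{equation}
If $f$ depends on $x'$, one adds a curvature term and a growth restriction of Nagumo type.

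The theory of bound sets and bounding functions \cite{Be,GaMa,Ma74} replaced the ball by more general sets; see \cite{AmHa} for non-convex ones. The study of periodic systems with nonlinear operators goes back to Man\'asevich and Mawhin \cite{MaMa}, and versions of the Hartman--Knobloch theorem for the $p$-Laplacian are due to Mawhin \cite{Ma00} and to Mawhin and Ure\~na \cite{MaUr}. Feltrin and Zanolin \cite{FZ17,FZ} then reached the homeomorphisms of the form
\begin{equation}\label{A}
\phi(\xi)=A(\xi)\xi,\qquad A\colon\R^n\setminus\{0\}\to(0,+\infty)\ \text{continuous}.
\end{equation}
They proved that, for such $\phi$, condition \eqref{Hartman} is sufficient on every convex body \cite[Corollaries~3.1 and~3.2]{FZ}. This follows from their main result, a bounding function theorem for fields depending on $x'$ \cite[Theorem~2.5]{FZ}. The underlying continuation theorems hold for every homeomorphism and now cover time-dependent operators too \cite{BeFe}. As far as we know, however, \eqref{A} remains the largest class for which a Hartman--Knobloch theorem is available on general convex sets. It leaves out maps as simple as $(\xi_1,2\xi_2)$ or $(|\xi_i|^{p-2}\xi_i)_i$ with $p\neq2$.

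Our purpose is to remove \eqref{A}. One might hope that \eqref{Hartman} suffices for every $\phi$, or at least for the monotone coercive operators of \cite{MaMa}. This is false: on a ball it suffices \emph{only} for the class \eqref{A} (Corollary~\ref{cor-HK}). The boundary condition itself has to be adapted to the operator. For a unit vector $\nu$, set $H_\nu:=\{\xi\in\R^n\colon\langle\xi,\nu\rangle\geq0\}$ and
\begin{equation}\label{Rec}
\Rec(\nu):=\bigl\{v\in\R^n\colon \phi(H_\nu)+sv\subseteq\phi(H_\nu)\ \text{for all $s\geq0$}\bigr\}.
\end{equation}
This is the recession cone of the (possibly non-convex) set $\phi(H_\nu)$. It equals $H_\nu$ in the case \eqref{A}.

Let $D$ be the closure of a bounded connected open set, and consider any boundary condition $f(t,u)\in\C_u$, where the $\C_u$ are closed convex cones generated by continuous, nowhere vanishing vector fields on $\partial D$. Our main result, Theorem~\ref{th-main}, states that this condition yields a solution in $D$ for every $f=f(t,x)$ if and only if
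\begin{itemize}
\item[$(i)$] $D$ is convex;
\item[$(ii)$] $\C_u\subseteq\Rec(\nu(u))$ at every $u\in\partial D$ having a unique unit outer normal $\nu(u)$.
\end{itemize}
Necessity holds for every homeomorphism. Sufficiency holds for every coercive $\phi$, which includes both \eqref{A} and the operators of \cite{MaMa}. It holds for every $\phi$ whatsoever if the cones are solid, as they are in \eqref{Hartman}.

For fields depending on $x'$, Theorem~\ref{th-bf} gives a version of \cite[Theorem~2.5]{FZ} for arbitrary homeomorphisms. Its Nagumo condition concerns the given equation only, and no homotopy to an autonomous equation is required.

Some ideas in the proofs have a long history. Passing from difference equations to differential equations is classical \cite{Ga}, and discrete vector $\phi$-Laplacians are treated by degree theory in \cite{BeGh}. The proof of Theorem~\ref{th-bf} shrinks the time interval, as in Krasnosel'skii's irreversibility principle \cite{Kr}. It is close in spirit to Srzednicki's method of periodic blocks \cite{Sr}, applied to mechanical systems in \cite{Po}, but it needs neither uniqueness for the Cauchy problem nor a compact block. Finally, Corollary~\ref{cor-convex} is a nonlinear analogue of the criteria of Kresin and Maz'ya \cite{KrMa} for the invariance of convex bodies under linear elliptic systems.

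Section~\ref{sec-2} contains the general theorems. In Section~\ref{sec-3} we specialize them to the conditions of Hartman and Poincar\'e--Miranda, to anisotropic operators and to velocity-dependent fields. A topological lemma is proved in Appendix~\ref{app}.

We write $\psi:=\phi^{-1}$ and $\R_+:=[0,+\infty)$. The symbols $B(x,r)$ and $B[x,r]$ denote open and closed Euclidean balls, and $\dB$ is the Brouwer degree, for which we refer to \cite{De}. A solution is a $C^1$ function $x$ such that $\phi(x')$ is $C^1$ and the equation holds everywhere.

\section{Main results}\label{sec-2}

From now on $\phi\colon\R^n\to\R^n$ is an arbitrary homeomorphism with $\phi(0)=0$, unless more is explicitly assumed. We begin with the problem
\begin{equation}\label{P0}
(\phi(x'))'=f(t,x),\qquad x(0)=x(T),\quad x'(0)=x'(T).
\end{equation}

\subsection{A sufficient condition}

A \emph{body} is a compact set $D\subseteq\R^n$ whose interior is nonempty, connected and dense in $D$. If $D$ is convex, a point $u\in\partial D$ is \emph{regular} if $D$ has exactly one unit outer normal $\nu(u)$ at $u$. We use two standard facts (see \cite[Section~2.2]{Sc}). Regular points are dense in $\partial D$. At a regular point, $\langle\xi,\nu(u)\rangle<0$ implies $u+h\xi\in\inter D$ for all small $h>0$.

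For every $u\in\partial D$ we fix a unit vector $\nu_u$ which is the limit of $\nu(u_k)$ along some sequence of regular points $u_k\to u$. It is an outer normal at $u$, so $\langle u-P,\nu_u\rangle>0$ for all $P\in\inter D$.

\begin{lemma}\label{lem-rec}
The sets \eqref{Rec} have the following properties.
\begin{itemize}
\item[$(i)$] $\Rec(\nu)$ is a closed convex cone contained in $\phi(H_\nu)$.
\item[$(ii)$] If $\nu_k\to\nu$, $v_k\to v$ and $v_k\in\Rec(\nu_k)$, then $v\in\Rec(\nu)$.
\item[$(iii)$] $H_\nu\subseteq\Rec(\nu)$ if and only if $\phi(H_\nu)=H_\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Item $(i)$ holds because $\phi(H_\nu)$ is closed and contains $0$.

For $(ii)$, let $s\geq0$ and $\langle\xi,\nu\rangle>0$. For large $k$ we have $\xi\in H_{\nu_k}$, hence $\langle\psi(\phi(\xi)+sv_k),\nu_k\rangle\geq0$. Thus $\langle\psi(\phi(\xi)+sv),\nu\rangle\geq0$, and by continuity this extends to all $\xi\in H_\nu$.

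In $(iii)$ the ``if'' part is clear. If $H_\nu\subseteq\Rec(\nu)$, then $H_\nu\subseteq\phi(H_\nu)$ by $(i)$. Suppose that some $z\in\phi(H_\nu)$ has $\langle z,\nu\rangle<0$. Then $\phi(H_\nu)$ contains $z+H_\nu$, a neighborhood of $0$. So $0=\psi(0)$ is interior to $H_\nu$, which is absurd.
\end{proof}

Derivatives will be estimated through the following property of the operator.
\begin{itemize}
\item[$\Hpsi$] For every $\rho>0$, the set $\{z\in\R^n\colon 0\in\conv\psi(B[z,\rho])\}$ is bounded.
\end{itemize}
We call $\phi$ \emph{coercive} if $\langle\phi(\xi),\xi\rangle/\|\xi\|\to+\infty$ as $\|\xi\|\to\infty$. The maps \eqref{A} are coercive, since for them this quotient is $\|\phi(\xi)\|$.

\begin{lemma}\label{lem-psi}
Property $\Hpsi$ holds in each of these cases:
\begin{itemize}
\item[$(i)$] $\phi$ is coercive;
\item[$(ii)$] there are a convex body $D$, a continuous map $w\colon\partial D\to\R^n$ and $\varepsilon>0$ such that $B(w(u),\varepsilon)\subseteq\Rec(\nu(u))$ at every regular point $u$.
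\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Choose $M$ with $\langle\phi(\xi),\xi\rangle\geq(\rho+1)\|\xi\|-M$ for all $\xi$. Let $0=\sum\lambda_i\xi_i$ be a convex combination with $\phi(\xi_i)\in B[z,\rho]$. Then
\[
(\rho+1)\sum\lambda_i\|\xi_i\|-M\leq\sum\lambda_i\langle\phi(\xi_i)-z,\xi_i\rangle\leq\rho\sum\lambda_i\|\xi_i\|.
\]
Hence $\|\xi_i\|\leq M$ for some $i$, and $\|z\|\leq\rho+\max_{B[0,M]}\|\phi\|$.

$(ii)$ By Lemma~\ref{lem-rec}, for all $u\in\partial D$ and $\tau>0$ the open ball $B(\tau w(u),\tau\varepsilon)$ lies in $\Rec(\nu_u)\subseteq\phi(H_{\nu_u})$. Since $\psi$ is an open map,
\begin{equation}\label{eq-pos}
\langle\psi(\cdot),\nu_u\rangle>0\quad\text{on $B(\tau w(u),\tau\varepsilon)$.}
\end{equation}
In particular $w$ does not vanish, and the linear homotopy between $\psi\circ w$ and $u\mapsto u-P$, with $P\in\inter D$, has no zeros on $\partial D$. So $\psi\circ w$ has degree one.

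It follows that every $z\neq0$ equals $\tau w(u)$ for some $u\in\partial D$ and $\tau>0$. Indeed, otherwise $\psi((1-s)w-sz)$, $s\in[0,1]$, would be a homotopy without zeros from $\psi\circ w$ to a constant. If $\|z\|>\rho\|w\|_\infty/\varepsilon$, then $\tau\varepsilon>\rho$, and \eqref{eq-pos} gives $0\notin\conv\psi(B[z,\rho])$.
\end{proof}

\begin{theorem}\label{th-suff}
Assume $\Hpsi$. Let $D$ be a convex body and let $f\colon[0,T]\times D\to\R^n$ be continuous, with
\begin{equation}\label{eq-cone}
f(t,u)\in\Rec(\nu(u))\quad\text{for all $t\in[0,T]$ and all regular $u\in\partial D$.}
\end{equation}
Then \eqref{P0} has a solution with values in $D$.
\end{theorem}

\begin{proof}
\textit{Step 1. A discrete problem.} Fix an integer $m\geq2$ and set $h:=T/m$, $t_i:=ih$ and
\[
F_i(x):=\int_{t_i}^{t_{i+1}}f(t,x)\dd t,\qquad i=0,\dots,m-1.
\]
By Lemma~\ref{lem-rec}, $F_i(u)\in\Rec(\nu_u)$ for every $u\in\partial D$. For $X=(x_0,\dots,x_{m-1})\in D^m$, with indices modulo $m$, put
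\[
\xi_i:=\frac{x_{i+1}-x_i}{h},\qquad \Gamma_i(X):=\psi\bigl(\phi(\xi_{i-1})+F_i(x_i)\bigr)-\xi_i .
\]
If $X\in\partial(D^m)$, then $x_i=u\in\partial D$ for some $i$. By convexity, $\langle\xi_{i-1},\nu_u\rangle\geq0\geq\langle\xi_i,\nu_u\rangle$. The definition of $\Rec(\nu_u)$ then gives $\langle\Gamma_i(X),\nu_u\rangle\geq0$.

Thus, for $P\in\inter D$ and $\lambda\in(0,1]$, the map $(1-\lambda)\Gamma(X)+\lambda(X-(P,\dots,P))$ has no zero on $\partial(D^m)$. By the homotopy invariance of the degree, $\Gamma$ vanishes somewhere in $D^m$. At such a point the vectors $z_i:=\phi(\xi_i)$ satisfy $z_i-z_{i-1}=F_i(x_i)$.

\step{Step 2. Passage to the limit.} We have $\|z_i-z_0\|\leq T\|f\|_\infty$ and $\sum_i\psi(z_i)=0$. By $\Hpsi$, the $z_i$ are bounded independently of $i$ and $m$. Let $x^m$ be the piecewise affine function with $x^m(t_i)=x_i$, let $\bar x^m:=x_i$ on $[t_i,t_{i+1})$, and let
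\[
z^m(t):=z_{m-1}+\int_0^tf(s,\bar x^m(s))\dd s .
\]
Then $z^m(t_{i+1})=z_i$. So $(x^m,z^m)$ takes the same value at $0$ and $T$, and $(x^m)'=\psi(z^m(t_{i+1}))$ on $(t_i,t_{i+1})$. The pairs $(x^m,z^m)$ are uniformly bounded and equicontinuous. The uniform limit $(x,z)$ of a subsequence satisfies $x'=\psi(z)$, $z'=f(t,x)$ and the periodic conditions, and $x$ takes values in $D$.
\end{proof}

\begin{remark}
The same proof applies to $L^1$-Carath\'eodory fields, with \eqref{eq-cone} required for almost every $t$. One replaces $T\|f\|_\infty$ by the integral of a majorant of $\|f\|$ and uses dominated convergence. No assumption is needed in a neighborhood of $\partial D$.\hfill$\lhd$
\end{remark}

\subsection{Necessity}

We next show that neither the convexity of $D$ nor the cones in \eqref{eq-cone} can be relaxed.

\begin{definition}
Let $D$ be a body. A family $(\C_u)_{u\in\partial D}$ of subsets of $\R^n$ \emph{forces solvability} if \eqref{P0} has a solution with values in $D$ for every continuous $f\colon[0,T]\times D\to\R^n$ such that $f(t,u)\in\C_u$ for all $t\in[0,T]$ and $u\in\partial D$.
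\end{definition}

We test this property on forces concentrated near finitely many instants. They vanish near $t=0$ and $t=T$, so they extend to continuous $T$-periodic fields.

\begin{lemma}\label{lem-imp}
Let $D$ be a body and $w\colon\partial D\to\R^n$. Suppose that $(\R_+w(u))_{u\in\partial D}$ forces solvability. Let $h_1,\dots,h_m>0$ have sum $T$, and let $F_1,\dots,F_m\colon D\to\R^n$ be continuous, with $F_i(u)\in\R_+w(u)$ on $\partial D$. Then there is a closed polygon contained in $D$ whose vertices $x_1,\dots,x_m$ satisfy
\begin{equation}\label{eq-imp}
\phi(\xi_i)-\phi(\xi_{i-1})=F_i(x_i),\qquad\xi_i:=\frac{x_{i+1}-x_i}{h_i}\qquad(\text{indices modulo $m$}).
\end{equation}
\end{lemma}

\begin{proof}
Choose $0<t_1<\dots<t_m<T$ with $t_{i+1}-t_i=h_i$, and put $t_{m+1}:=t_1+T$. Let $\delta_\varepsilon\geq0$ be continuous, supported in $[-\varepsilon,\varepsilon]$ and of integral one. For small $\varepsilon$, problem \eqref{P0} with
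\[
f(t,x)=\sum_i\delta_\varepsilon(t-t_i)F_i(x)
\]
has a solution $x_\varepsilon$ in $D$, which we extend periodically. On $[t_i+\varepsilon,t_{i+1}-\varepsilon]$ its derivative is a constant $\xi_i^\varepsilon$, of norm at most $\diam D/(h_i-2\varepsilon)$. The variation of $\phi(x_\varepsilon')$ over a period is at most $\sum_i\|F_i\|_\infty$. Hence $x_\varepsilon'$ is bounded uniformly in $\varepsilon$.

Along a sequence $\varepsilon\to0$, the functions $x_\varepsilon$ converge uniformly to a periodic function $x$ with values in $D$. This function is affine on each $[t_i,t_{i+1}]$, with slope $\xi_i=\lim\xi_i^\varepsilon$. Passing to the limit in
\[
\phi(\xi_i^\varepsilon)-\phi(\xi_{i-1}^\varepsilon)=\int_0^T\delta_\varepsilon(t-t_i)F_i(x_\varepsilon(t))\dd t,
\]
we obtain \eqref{eq-imp} with $x_i:=x(t_i)$.
\end{proof}

\begin{theorem}\label{th-nec}
Let $D$ be a body and let $w\colon\partial D\to\R^n\setminus\{0\}$ be continuous. If $(\R_+w(u))_{u\in\partial D}$ forces solvability, then $D$ is convex and $w(u)\in\Rec(\nu(u))$ at every regular point $u$.
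\end{theorem}

\begin{proof}
The idea is that a large impulse pins a vertex of the polygon near a point of our choice.

\step{Step 1. Convexity.} Suppose that $D$ is not convex; then $n\geq2$. Since $D$ is closed and $\inter D$ is dense in it, there are open balls $B_1,B_2\subseteq\inter D$ such that no segment from $B_1$ to $B_2$ lies in $D$. By Lemma~\ref{lem-ext}, $w$ has continuous extensions $w_1,w_2$ to $D$ such that $w_i$ has no zero outside $B_i$.

Apply Lemma~\ref{lem-imp} with $m=2$, $h_i=T/2$ and $F_i=kw_i$. The left-hand sides of \eqref{eq-imp} are bounded independently of $k$, because $\|\xi_i\|\leq2\diam D/T$. For large $k$ this forces $x_i\in B_i$, a contradiction.

\step{Step 2. Two auxiliary fields.} Suppose now that $w(u_0)\notin\Rec(\nu)$, where $u_0$ is regular and $\nu=\nu(u_0)$. Then there are $\xi^-\in H_\nu$ and $s>0$ such that $\xi^+:=\psi(\phi(\xi^-)+sw(u_0))\notin H_\nu$. After a small change of $\xi^-$, we may assume that
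\[
\langle\xi^-,\nu\rangle>0>\langle\xi^+,\nu\rangle .
\]
Fix $h\in(0,T/2)$ such that $a:=u_0-h\xi^-$ and $b:=u_0+h\xi^+$ belong to $\inter D$. Set
\[
\Phi(x):=\phi\Bigl(\frac{b-x}{h}\Bigr)-\phi\Bigl(\frac{x-a}{h}\Bigr),\qquad\text{so that}\quad\Phi(u_0)=sw(u_0).
\]
For $\varepsilon>0$, let $F\colon D\to\R^n$ be a continuous map with
\[
F(u)=(\|\Phi(u)\|+\varepsilon)\frac{w(u)}{\|w(u)\|}\quad\text{on $\partial D$,}
\]
and put $\zeta(x):=\psi\bigl(\phi((x-a)/h)+F(x)\bigr)$. Since $\zeta(u_0)\to\xi^+$ as $\varepsilon\to0$, we can fix $\varepsilon$ so that $u_0$ belongs to the relatively open set
\[
U:=\{u\in\partial D\colon u+h\zeta(u)\in\inter D\}.
\]
The set $\partial D\setminus\{u_0\}$ is homeomorphic to $\R^{n-1}$. By Tietze's theorem, there is a continuous map $r\colon D\to\partial D\setminus\{u_0\}$ which is the identity on $\partial D\setminus U$. Define $g:=\Phi-F+(F-\Phi)\circ r$. Since $\|F\|>\|\Phi\|$ on $\partial D$, we have
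\begin{equation}\label{eq-g}
g=0\ \text{ on $\partial D\setminus U$},\qquad g(x)\neq\Phi(x)-F(x)\ \text{ for all $x\in D$.}
\end{equation}

\step{Step 3. Conclusion.} For $P\in\inter D$, define $w_P(P+\tau(u-P)):=\tau w(u)$ for $u\in\partial D$ and $\tau\in[0,1]$. This is a continuous extension of $w$ to $D$ whose only zero is $P$. For integers $k>2/h$, let $\theta_k(x):=\min\{1,k^2\dist(x,\partial D)\}$ and apply Lemma~\ref{lem-imp} with
\[
(h_1,h_2,h_3,h_4)=\bigl(h,\tfrac1k,h-\tfrac1k,T-2h\bigr),\qquad(F_1,F_2,F_3,F_4)=(kw_a,\,F,\,\theta_kg,\,kw_b).
\]
This is allowed, since $F_3=0$ on $\partial D$. We omit the dependence of $x_i$ and $\xi_i$ on $k$, and let $k\to\infty$.

The slopes $\xi_1,\xi_3,\xi_4$ are bounded, so the first and fourth equations in \eqref{eq-imp} give $x_1\to a$ and $x_4\to b$. Along a subsequence, $x_2\to x\in D$. Then $\xi_1\to(x-a)/h$, and the second equation gives $\xi_2\to\zeta(x)$. Therefore $x_3=x_2+\xi_2/k\to x$ and $\xi_3\to(b-x)/h$. Adding the second and third equations, we find
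\[
\theta_k(x_3)g(x_3)\to\Phi(x)-F(x).
\]

We claim that the left-hand side also tends to $g(x)$, which contradicts \eqref{eq-g}. This is clear if $x\in\inter D$. It is also clear if $x\in\partial D\setminus U$, because then $g(x)=0$. If $x\in U$, there is $\delta>0$ such that $B(x_2+h\xi_2,\delta)\subseteq D$ for large $k$. Now $x_3$ is the convex combination of $x_2$ and $x_2+h\xi_2$ giving weight $1/(kh)$ to the latter point. Hence $B(x_3,\delta/(kh))\subseteq D$, and so $\theta_k(x_3)=1$ for large $k$. The claim follows.
\end{proof}

The two theorems combine into a characterization of the admissible cone conditions.

\begin{definition}
A family $(\C_u)_{u\in\partial D}$ is a \emph{field of cones} if there is a nonempty set $\mathcal W$ of continuous maps $\partial D\to\R^n\setminus\{0\}$ such that each $\C_u$ is the closed convex cone generated by $\{w(u)\colon w\in\mathcal W\}$. The field is \emph{solid} if there are a continuous map $w\colon\partial D\to\R^n$ and $\varepsilon>0$ such that $B(w(u),\varepsilon)\subseteq\C_u$ for all $u\in\partial D$.
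\end{definition}

\begin{theorem}\label{th-main}
Let $\phi\colon\R^n\to\R^n$ be a homeomorphism with $\phi(0)=0$, let $D$ be a body, and let $(\C_u)_{u\in\partial D}$ be a field of cones. Assume that the field is solid, or that $\Hpsi$ holds (for instance, that $\phi$ is coercive). Then $(\C_u)_{u\in\partial D}$ forces solvability if and only if $D$ is convex and
\[
\C_u\subseteq\Rec(\nu(u))\quad\text{at every regular point $u\in\partial D$.}
\]
\end{theorem}

\begin{proof}
For necessity, apply Theorem~\ref{th-nec} to each $w\in\mathcal W$ and recall that $\Rec(\nu(u))$ is a closed convex cone. Sufficiency is Theorem~\ref{th-suff}; in the solid case $\Hpsi$ is supplied by Lemma~\ref{lem-psi}$(ii)$.
\end{proof}

\begin{remark}
The criterion does not depend on $T$. One case is left undecided: we do not know whether the criterion is sufficient when $\Hpsi$ fails, so that $\phi$ is not coercive, and the cones are not solid. It remains necessary there, by Theorem~\ref{th-nec}.\hfill$\lhd$
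\end{remark}

\subsection{Fields depending on $x'$}

We return to \eqref{P}, with $f\colon[0,T]\times\R^n\times\R^n\to\R^n$ continuous. Let $G\subseteq\R^n$ be open and bounded. As in \cite{GaMa,FZ}, a family of \emph{bounding functions} assigns to each $u\in\partial G$ a real function $V_u$, defined near $u$, such that $V_u(u)=0$ and $V_u\leq0$ on $\overline G$ near $u$. We replace the usual second-order inequality by a condition which makes sense for every $\phi$.
\begin{itemize}
\item[$\HV$] There is a family of $C^1$ bounding functions with the following property. For all $t\in[0,T]$, $u\in\partial G$ and $y\in\R^n$ with $\langle V_u'(u),y\rangle=0$, there is $\varepsilon>0$ such that
\[
\bigl\langle V_u'(u+s\eta),\psi(\phi(y)+sv)\bigr\rangle>0
\]
whenever $0<s<\varepsilon$, $\eta\in B(y,\varepsilon)$ and $v\in B(f(t,u,y),\varepsilon)$.
\end{itemize}
Taking $y=\eta=0$, we see that $\HV$ implies $f(t,u,0)\neq0$ on $\partial G$.

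\begin{remark}\label{rem-HV}
Let $\phi$ have the form \eqref{A} and let $V_u$ be $C^2$. Then $\psi(z)$ is a positive multiple of $z$, and $\langle V_u'(u),\phi(y)\rangle=0$ for $y$ as above. Moreover,
\[
\langle V_u'(u+s\eta),\phi(y)+sv\rangle=s\bigl(\langle V_u''(u)\eta,\phi(y)\rangle+\langle V_u'(u),v\rangle\bigr)+o(s),
\]
uniformly for bounded $\eta$ and $v$. So $\HV$ follows from the inequality used in \cite{FZ}, namely
\[
\langle V_u''(u)y,\phi(y)\rangle+\langle V_u'(u),f(t,u,y)\rangle>0\quad\text{whenever $\langle V_u'(u),y\rangle=0$.}
\]
\hfill$\lhd$
\end{remark}

Our Nagumo condition refers only to the equation $(\phi(x'))'=f(t,x,x')$.
\begin{itemize}
\item[$\HN$] There is $K>0$ such that:
\begin{itemize}
\item[$(a)$] every solution $x\colon[0,\sigma)\to\overline G$, with $\sigma\leq T$ and $\|x'(0)\|\leq K$, has bounded derivative;
\item[$(b)$] no solution $x\colon[0,T]\to\overline G$ satisfies $x(0)=x(T)$, $\|x'(0)\|=K$ and $x'(T)=\mu x'(0)$ with $\mu>1$.
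\end{itemize}
\end{itemize}

\begin{remark}\label{rem-bdd}
Under $\Hpsi$, condition $\HN$ holds if $\|f\|\leq L$ on $[0,T]\times\overline G\times\R^n$. Indeed, $z:=\phi(x')$ stays in $B[z(0),LT]$, which gives $(a)$. If $x(0)=x(T)$, then $0\in\conv\psi(B[z(0),LT])$. This bounds $x'(0)$ and gives $(b)$ for large $K$.\hfill$\lhd$
\end{remark}

\begin{theorem}\label{th-bf}
Let $\phi\colon\R^n\to\R^n$ be a homeomorphism with $\phi(0)=0$, let $G$ be open and bounded, and let $f$ satisfy $\HN$. Suppose that $f$ is the limit, uniformly on compact sets, of continuous fields $f_k$ which satisfy $\HV$ and
\[
\dB(f_k(0,\cdot,0),G,0)\neq0
\]
(the choice $f_k=f$ is allowed). Then \eqref{P} has a solution with values in $\overline G$.
\end{theorem}

\begin{proof}
We deform the boundary conditions and the time interval. Let $(E_k)$ denote the equation with right-hand side $f_k$.

\step{Step 1. A uniform bound.} We claim that there are $M>K$ and $k_0$ with the following property. For $k\geq k_0$ and $0<\sigma\leq T$, every solution $x\colon[0,\sigma]\to\overline G$ of $(E_k)$ with $\|x'(0)\|\leq K$ satisfies $\|x'\|_\infty<M$.

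If not, there are such solutions $x_j$ of $(E_{k_j})$, with $k_j\to\infty$ and $\|x_j'\|_\infty\to\infty$. For an integer $m>K$ and large $j$, let $\tau_j(m)$ be the first time at which $\|x_j'\|=m$. For fixed $m$, the pairs $(x_j,\phi(x_j'))$ stopped at $\tau_j(m)$ are uniformly bounded and equi-Lipschitz. By a diagonal argument we may assume that, for every $m$, they converge uniformly and $\tau_j(m)\to\tau(m)$. The limits give solutions of the equation in \eqref{P} on $[0,\tau(m)]$, each extending the previous one, with values in $\overline G$ and $\|x'(\tau(m))\|=m$. Their union, defined on $[0,\sup_m\tau(m))$, contradicts $(a)$.

In Steps 2--4 we fix $k\geq k_0$ and write $g:=f_k$.

\step{Step 2. No contact with $\partial G$.} Let $x\colon[0,\sigma]\to\overline G$ solve $(E_k)$, with $x(0)=x(\sigma)$ and $x'(0)=cx'(\sigma)$ for some $c\geq0$. We show that $x$ takes values in $G$.

Otherwise $u:=x(t_0)\in\partial G$ for some $t_0\in[0,\sigma)$. Put $y:=x'(t_0)$. If $t_0>0$, then $V_u\circ x$ has a local maximum at $t_0$, so $\langle V_u'(u),y\rangle=0$. If $t_0=0$, the same equality follows from
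\[
0\geq\langle V_u'(u),x'(0)\rangle=c\,\langle V_u'(u),x'(\sigma)\rangle\geq0 .
\]
For small $s>0$ we can write $x(t_0+s)=u+s\eta(s)$ and $\phi(x'(t_0+s))=\phi(y)+sv(s)$, where $\eta(s)\to y$ and $v(s)\to g(t_0,u,y)$ as $s\to0$. By $\HV$, the derivative of $V_u(x(t_0+s))$ is positive for small $s>0$. Thus $x$ leaves $\overline G$, a contradiction.

\step{Step 3. The deformation.} Let $r$ be the radial retraction of $\R^n$ onto $B[0,K]$. In $C([0,1],\R^{2n})$ consider the open bounded set
\[
\Omega:=\bigl\{(x,z)\colon x(s)\in G\ \text{and}\ \|\psi(z(s))\|<M\ \text{for all $s\in[0,1]$}\bigr\}.
\]
For $\lambda\in[0,1]$ and $\sigma\in(0,T]$, let $\mathcal M_{\lambda,\sigma}(x,z)$ be the function with components
\[
s\mapsto x(0)-\int_0^1\psi(z)\dd\tau+\sigma\int_0^s\psi(z)\dd\tau,\qquad
s\mapsto\phi\bigl(\lambda r(\psi(z(1)))\bigr)+\sigma\int_0^sg(\sigma\tau,x,\psi(z))\dd\tau .
\]
These operators are completely continuous, jointly with the parameters. A fixed point satisfies $\int_0^1\psi(z)\dd\tau=0$. Hence $\tilde x(t):=x(t/\sigma)$ solves $(E_k)$ on $[0,\sigma]$, with
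\[
\tilde x(0)=\tilde x(\sigma),\qquad\tilde x'(0)=\lambda r(\tilde x'(\sigma)).
\]
By Steps 1 and 2 there is no fixed point on $\partial\Omega$. So the Leray--Schauder degree $d$ of $\mathrm{Id}-\mathcal M_{\lambda,\sigma}$ on $\Omega$ does not depend on $(\lambda,\sigma)$.

\step{Step 4. Computation of $d$.} For $u\in\partial G$, condition $\HV$ with $t=0$ and $y=\eta=0$ gives $\varepsilon_u>0$ such that
\begin{equation}\label{eq-small}
\langle V_u'(u),\psi(sv)\rangle>0\quad\text{for $0<s<\varepsilon_u$ and $v\in B_u:=B(g(0,u,0),\varepsilon_u)$.}
\end{equation}
Choose $\delta_u\in(0,\varepsilon_u)$ so that $g(t,x,y)\in B_u$ whenever $t\leq\delta_u$, $\|x-u\|\leq2\delta_u$ and $\|y\|\leq\delta_u$. Cover $\partial G$ by finitely many balls $B(u,\delta_u)$, and let $\delta$ be the least of their radii. Let $L$ bound $\|g\|$ on $[0,T]\times\overline G\times B[0,M]$. Fix $\sigma\leq\min\{\delta,T\}$ so small that $\sigma M\leq\delta$ and $\|\psi\|<\min\{\delta,M\}$ on $B[0,\sigma L]$. For $\mu\in[0,1]$ set
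\[
\mathcal N_\mu(x,z):=(1-\mu)\mathcal M_{0,\sigma}(x,z)+\mu\bigl(x(0)-\psi(\sigma g(0,x(0),0)),\,0\bigr).
\]
A fixed point of $\mathcal N_\mu$ in $\overline\Omega$ satisfies $\|z\|_\infty\leq\sigma L$, $\|x'\|_\infty\leq\sigma M$ and
\begin{equation}\label{eq-bracket}
(1-\mu)\int_0^1\psi(z)\dd\tau+\mu\,\psi(\sigma g(0,x(0),0))=0.
\end{equation}

Suppose that it lies on $\partial\Omega$. Then $x$ meets $\partial G$, and hence stays in $B[u,2\delta_u]$ for one of the chosen points $u$. It follows that $g(0,x(0),0)\in B_u$. Since $B_u$ is convex, it also follows that $z(s)=(1-\mu)\sigma s\,v(s)$ with $v(s)\in B_u$. By \eqref{eq-small}, the left-hand side of \eqref{eq-bracket} has positive inner product with $V_u'(u)$, which is impossible.

Thus $d$ is the degree of $\mathrm{Id}-\mathcal N_1$. The range of $\mathcal N_1$ consists of constant functions of the form $(x,0)$. The reduction property and the product formula give
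\[
d=\dB\bigl(\psi(\sigma g(0,\cdot,0)),G,0\bigr)=\pm\,\dB(g(0,\cdot,0),G,0)\neq0,
\]
because $\psi$ is a homeomorphism fixing $0$.

\step{Step 5. Conclusion.} Taking $\lambda=1$ and $\sigma=T$, we obtain for each $k\geq k_0$ a solution $x_k\colon[0,T]\to G$ of $(E_k)$ with
\[
\|x_k'\|_\infty<M,\qquad x_k(0)=x_k(T),\qquad x_k'(0)=r(x_k'(T)).
\]
A subsequence converges in $C^1$ to a solution $x\colon[0,T]\to\overline G$ of the equation in \eqref{P}, with the same boundary conditions. By $(b)$ we cannot have $\|x'(T)\|>K$. Therefore $x'(0)=x'(T)$.
\end{proof}

\begin{remark}
In \cite[Theorem~2.5]{FZ} one has \eqref{A} and a homotopy $F(t,x,y;\lambda)$ from an autonomous field to $f$. The boundary and degree hypotheses made there imply ours, with $f_k=F(\cdot\,;1-1/k)$. The Nagumo hypotheses differ: that theorem requires a bound on the periodic solutions of all the equations of the homotopy with $\lambda<1$, whereas $\HN$ involves $f$ alone. One may also keep the Nagumo hypothesis of \cite{FZ}. Indeed, Step 2 verifies the bound set condition of \cite[Theorem~2.3]{FZ}, a result valid for every $\phi$. Hence \cite[Theorem~2.5]{FZ} itself holds for every homeomorphism once its boundary inequality is replaced by $\HV$.\hfill$\lhd$
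\end{remark}

\section{Applications}\label{sec-3}

We first work out the cones of Theorem~\ref{th-main} in concrete cases, and then illustrate Theorem~\ref{th-bf}.

\subsection{Hartman's condition}

In the next three statements $\phi$ is any homeomorphism of $\R^n$ with $\phi(0)=0$.

\begin{corollary}\label{cor-convex}
Let $D$ be a convex body. Hartman's condition \eqref{Hartman} forces solvability if and only if $\phi(H_{\nu(u)})=H_{\nu(u)}$ at every regular point $u\in\partial D$.
\end{corollary}

\begin{proof}
Let $\mathcal W$ consist of the maps $u\mapsto u-P$ with $P\in\inter D$. The resulting field of cones is solid. By the bipolar theorem, $\C_u$ is the intersection of the half-spaces $H_\nu$ over the outer normals $\nu$ at $u$. Thus \eqref{Hartman} reads $f(t,u)\in\C_u$, and $\C_u=H_{\nu(u)}$ at regular points. Apply Theorem~\ref{th-main} and Lemma~\ref{lem-rec}$(iii)$.
\end{proof}

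\begin{corollary}[Hartman--Knobloch]\label{cor-HK}
Let $D$ be a body with $C^1$ boundary. Condition \eqref{Hartman} forces solvability if and only if $D$ is convex and $\phi$ has the form \eqref{A}.
\end{corollary}

\begin{proof}
Convexity is necessary by Theorem~\ref{th-nec}, applied to the unit normal field. If $D$ is convex, every unit vector is the normal at a regular point. So the criterion of Corollary~\ref{cor-convex} is that $\phi(H_\nu)=H_\nu$ for all $\nu$. This holds under \eqref{A}. Conversely, the ray $\R_+\xi$ is the intersection of the half-spaces $H_\nu$ containing $\xi$. The criterion therefore gives $\phi(\xi)\in\R_+\xi$ for all $\xi$, which is \eqref{A}.
\end{proof}

On polytopes only finitely many half-spaces are involved, and the admissible class is in general much larger than \eqref{A}. For a rectangle, whose regular normals are the vectors $\pm e_i$, Corollary~\ref{cor-convex} gives the sharp form of \cite[Theorem~3.2]{FZ}.

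\begin{corollary}[Poincar\'e--Miranda]
Let $D=\prod_{i=1}^n[a_i,b_i]$ with $a_i<b_i$. The conditions $f_i\leq0$ on the face $x_i=a_i$ and $f_i\geq0$ on the face $x_i=b_i$, for $i=1,\dots,n$, force solvability if and only if $\operatorname{sign}\phi_i(\xi)=\operatorname{sign}\xi_i$ for all $\xi$ and $i$.
\end{corollary}

\subsection{Anisotropic operators}

In each example below, $D$ is any convex body. The stated condition, imposed for all $t$ at all regular points $u$, gives a solution of \eqref{P0} in $D$ by Theorem~\ref{th-suff}.

\begin{example}
Let $\phi=L\circ\phi_0\circ M$, with $L,M$ invertible matrices and $\phi_0$ of the form \eqref{A}. Then $\Rec(\nu)=\phi(H_\nu)=LMH_\nu$. Property $\Hpsi$ follows from Lemma~\ref{lem-psi}$(ii)$, with $w(u)=LM(u-P)$ and $P\in\inter D$. The condition is
\[
\langle(LM)^{-1}f(t,u),\nu(u)\rangle\geq0 .
\]
This covers $\phi(\xi)=\langle Q\xi,\xi\rangle^{(p-2)/2}Q\xi$, with $Q$ symmetric positive definite and $p>1$, for which $LM=Q$.\hfill$\lhd$
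\end{example}

\begin{example}
Let $\phi$ be coercive, and suppose that for $\xi\neq\eta$ the angle between $\phi(\xi)-\phi(\eta)$ and $\xi-\eta$ is at most $\alpha\in[0,\pi/2]$. Let $v\neq0$ make an angle at most $\pi/2-\alpha$ with $\nu$. Then $\psi(z+sv)-\psi(z)\in H_\nu$ for all $z$ and $s\geq0$, so $v\in\Rec(\nu)$. Hence it suffices that
\[
\langle f(t,u),\nu(u)\rangle\geq\|f(t,u)\|\sin\alpha .
\]
The case $\alpha=\pi/2$ includes all the operators of \cite{MaMa}.\hfill$\lhd$
\end{example}

\begin{example}
Let $\phi(\xi)=(\phi_1(\xi_1),\dots,\phi_n(\xi_n))$, where the $\phi_i$ are increasing homeomorphisms of $\R$ fixing $0$. Then $\phi$ is coercive, and for $s>0$ the $i$-th component of $\psi(z+sv)-\psi(z)$ has the sign of $v_i$. So it suffices that $f_i(t,u)\,\nu_i(u)\geq0$ for every $i$.\hfill$\lhd$
\end{example}

\subsection{Velocity-dependent fields}

For a bounded field, the cone condition is needed only for tangential velocities.

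\begin{corollary}
Let $\phi$, $D$, $w$ and $\varepsilon$ be as in Lemma~\ref{lem-psi}$(ii)$. Let $f$ be continuous, and bounded on $[0,T]\times D\times\R^n$. Suppose that $f(t,u,y)\in\Rec(\nu(u))$ for all $t$, all regular $u\in\partial D$ and all $y\perp\nu(u)$. Then \eqref{P} has a solution with values in $D$.
\end{corollary}

\begin{proof}
Extend $w$ continuously to $\R^n$. Set $G:=\inter D$, $V_u(x):=\langle x-u,\nu_u\rangle$ and $f_k:=f+w/k$. By Lemma~\ref{lem-rec}, $B(f_k(t,u,y),\varepsilon/k)\subseteq\Rec(\nu_u)$ for all $u\in\partial D$ and $y\perp\nu_u$. For $s>0$, the set $\phi(y)+sB(f_k(t,u,y),\varepsilon/k)$ is therefore an open subset of $\phi(H_{\nu_u})$, and $\HV$ follows for $f_k$.

In particular $\langle\psi(f_k(0,u,0)),\nu_u\rangle>0$ on $\partial D$. So $\psi(f_k(0,\cdot,0))$ has degree one, and $f_k(0,\cdot,0)$ has degree $\pm1$. Since $\HN$ holds by Lemma~\ref{lem-psi} and Remark~\ref{rem-bdd}, Theorem~\ref{th-bf} applies.
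\end{proof}

For the class \eqref{A} and a field depending on $x'$, convexity of the domain can be replaced by a condition on its Euler characteristic $\chi(D)$.

\begin{corollary}
Let $\phi$ have the form \eqref{A}. Let $V\in C^2(\R^n)$ satisfy $V'\neq0$ on $\{V=0\}$, and let $D:=\{V\leq0\}$ be bounded, with $\chi(D)\neq0$. Let $f$ be continuous and such that
\begin{equation}\label{eq-weak}
\langle V''(u)y,\phi(y)\rangle+\langle V'(u),f(t,u,y)\rangle\geq0\quad\text{for all $t$, $u\in\partial D$ and $y\perp V'(u)$.}
\end{equation}
Then \eqref{P} has a solution with values in $D$ in each of these cases:
\begin{itemize}
\item[$(i)$] $\HN$ holds with $G=\{V<0\}$;
\item[$(ii)$] there is $R>0$ such that $\langle f(t,x,y),y\rangle\leq0$ for all $t$, $x\in D$ and $\|y\|\geq R$;
\item[$(iii)$] $D$ is convex and there are $\alpha,\beta\geq0$ such that, on $[0,T]\times D\times\R^n$,
\[
\|f(t,x,y)\|\leq\alpha\bigl(\langle x,f(t,x,y)\rangle+\langle y,\phi(y)\rangle\bigr)+\beta .
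\]
\end{itemize}
\end{corollary}

\begin{proof}
$(i)$ By Remark~\ref{rem-HV}, the fields $f_k:=f+V'/k$ satisfy $\HV$ with $V_u=V$. Since $\langle V'(u),f_k(0,u,0)\rangle>0$ on $\partial G$, the Poincar\'e--Hopf theorem \cite{Mi} gives $\dB(f_k(0,\cdot,0),G,0)=\chi(D)\neq0$. Apply Theorem~\ref{th-bf}.

$(ii)$ Choose $\rho$ so that $\|\phi(y)\|\geq\rho$ implies $\|y\|\geq R$. Then choose $K$ so that $\|\phi(y)\|\geq\rho$ for $\|y\|=K$. Along a solution in $D$, the norm of $z=\phi(x')$ does not increase while it exceeds $\rho$. Thus $\|z(t)\|\leq\max\{\rho,\|z(0)\|\}$, which gives $(a)$. It also gives $(b)$, because the homeomorphism $\phi$ preserves rays, and hence $\|\phi(\mu y)\|>\|\phi(y)\|$ for $\mu>1$ and $y\neq0$. So $(i)$ applies.

$(iii)$ Let $\theta_j\colon\R^n\to[0,1]$ be continuous, compactly supported and equal to $1$ on $B[0,j]$. By convexity the first term in \eqref{eq-weak} is nonnegative, so $\theta_j(y)f(t,x,y)$ also satisfies \eqref{eq-weak}. By $(i)$ and Remark~\ref{rem-bdd}, the problem with this field has a solution $x_j$ in $D$. Since $\langle y,\phi(y)\rangle\geq0$, the function $z_j:=\phi(x_j')$ satisfies
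\[
\|z_j'\|\leq\alpha\frac{\mathrm d}{\mathrm dt}\langle x_j,z_j\rangle+\beta .
\]
Hence $\int_0^T\|z_j'\|\dd t\leq\beta T$. As $\int_0^T\psi(z_j)\dd t=0$, property $\Hpsi$ bounds $z_j$ independently of $j$. For large $j$, the function $x_j$ therefore solves \eqref{P}.
\end{proof}

The inequality in $(iii)$, and the way it is integrated, are modelled on the second of Hartman's two growth conditions \cite{Ha}; see \cite{MaUr} for the $p$-Laplacian. No analogue of the first one is assumed.

\appendix

\section{Extending a vector field with localized zeros}\label{app}

For completeness we prove the standard fact used in Step 1 of the proof of Theorem~\ref{th-nec}.

\begin{lemma}\label{lem-ext}
Let $n\geq2$, let $D\subseteq\R^n$ be a body, and let $B\subseteq\inter D$ be an open ball. Every continuous map $w\colon\partial D\to\R^n\setminus\{0\}$ has a continuous extension to $D$ with no zeros outside $B$.
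\end{lemma}

\begin{proof}
Let $\tilde w$ be any continuous extension, and let $N\subseteq\inter D$ be a compact neighborhood of its zero set. Then $\|\tilde w\|\geq c>0$ on $D\setminus N$. By the theorems of Weierstrass and Sard, there is a polynomial map $q$ having $0$ as a regular value, with $\|q-\tilde w\|<c$ on $D$.

Let $\theta\colon D\to[0,1]$ be continuous, equal to $1$ on $N$ and to $0$ on $\partial D$. The map $\hat w:=\tilde w+\theta(q-\tilde w)$ extends $w$. Its zeros lie in $N$, where $\hat w=q$, so they are finite in number.

Since $n\geq2$, the set $\inter D$ stays connected after the removal of finitely many points. Applying the homogeneity lemma \cite[\S4]{Mi} to one zero at a time, we find a diffeomorphism $\Theta$ of $\R^n$ which is the identity outside a compact subset of $\inter D$ and sends all the zeros into $B$. The map $\hat w\circ\Theta^{-1}$ is the required extension.
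\end{proof}

\end{document}
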